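\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\nc}{\nleftrightarrow}

\title[Mean-field surface tension of percolation]{Graph covers, mean-field free energy and the surface tension of percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surface tension of supercritical bond percolation on $\Z^d$ to leading order as $d\to\infty$, uniformly in the direction. The answer is a one-dimensional variational problem built from the free energy of percolation on the complete graph. As a consequence we find the limit of the Wulff crystal and of the constant in the tail of the finite-cluster distribution. The same formula holds for spread-out percolation in every dimension $d\ge2$, with the infinite-volume limit taken first. Along the way we prove two inequalities valid on all finite graphs. The disconnection probability on a $k$-fold cover is at most the $k$-th power of that on the base, and the cost of disconnection never exceeds its mean-field value.
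\end{abstract}

\maketitle

\section{Introduction}

A mean-field free energy carries more information than the location of its minima. If the order parameter is allowed to vary in space, the free energy becomes a functional, and the cheapest profile joining two phases predicts the surface tension between them. This is the van der Waals theory of interfaces.

The standard example is the Ising model with a Kac potential $j$. Its functional is
\begin{equation}
m\mapsto\int\Phi(m(x))\,dx+\frac14\iint j(x-y)\,[m(x)-m(y)]^2\,dx\,dy,
\end{equation}
where $\Phi$ is the Curie--Weiss double well. Planar profiles are optimal \cite{AB}, and they give the correct surface tension when the range is large \cite{ABCP,BBBP,BBP}.

In percolation, the surface tension $\tau$ is the cost per unit area of a closed cut. It governs the large deviations of the supercritical phase \cite{ACC,Cerf}. For instance, in the nearest-neighbor model with $p_c<p<1$, the cluster $C$ of the origin satisfies
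\begin{equation}\label{cerf}
\lim_{n\to\infty}\frac{-\log P(n\le|C|<\infty)}{n^{(d-1)/d}}
=w_d:=d\,|W_d|^{1/d}\,\theta^{-(d-1)/d}.
\end{equation}
Here $\theta=P(|C|=\infty)$, and $W_d=\{y:y\cdot v\le\tau(v)\text{ for all }v\}$ is the Wulff crystal. The function $\tau$ is obtained by subadditivity, which does not give its value. Bulk quantities are better understood: if $2dp\to\alpha>1$ as $d\to\infty$, then $\theta$ tends to the positive root of
\begin{equation}\label{mf}
\varrho_\star=1-e^{-\alpha\varrho_\star},
\end{equation}
see \cite{Kesten}, and \cite{Penrose} for the spread-out analogue.

Biskup, Chayes and Smith \cite{BCS} found the free energy behind \eqref{mf} on the complete graph, and pointed to the prospect of extending the approach to other graphs. Apart from a term that excludes further large components, their function is the relative entropy between the Bernoulli laws with parameters $\varrho$ and $1-e^{-\alpha\varrho}$. Large-deviation principles have since been proved for inhomogeneous random graphs \cite{AKLP}. On a lattice, however, such approximations lose a small amount per unit \emph{volume}, which swamps the cost of a surface. Moreover, the order parameter of percolation is not local, so the contour methods used for spin systems do not apply directly.

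In this paper we show that the complete-graph free energy nevertheless gives the surface tension of percolation, both in high dimension and at long range. The main tool is a comparison between a graph and its covers, which replaces contour estimates altogether.

\section{Main results}

A \emph{weighted graph} is a set $\V$ with a symmetric function $J:\V\times\V\to[0,\infty)$. Each edge $\{x,y\}$ is open, independently, with probability $q(J_{xy})$, where
\[
q(a)=1-e^{-a}.
\]
Diagonal weights are allowed and have no effect on connections. A \emph{kernel} on $\Z^d$ is an even, finitely supported function $J\ge0$. It defines the weights $J_{xy}=J(y-x)$.

Let $d\ge2$ and $v\in\R^d\setminus\{0\}$, and let $\Omega$ be a bounded convex neighborhood of the origin. Let $\mathcal D_L$ be the event that the open edges with an endpoint in $L\Omega$ do not connect $\{x\notin L\Omega:v\cdot x\le0\}$ to $\{x\notin L\Omega:v\cdot x>0\}$. The \emph{surface tension} is
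\begin{equation}
\tau(v)=|v|\lim_{L\to\infty}\frac{-\log P(\mathcal D_L)}{\operatorname{area}(L\Omega\cap v^\perp)},\qquad\tau(0)=0.
\end{equation}
The limit exists and does not depend on $\Omega$, and $\tau$ is convex and homogeneous of degree one. These standard facts \cite{MMR,Cerf} use only Harris' inequality, translation invariance and finite range. Closing all edges across a hyperplane gives $\tau(v)\le\sum_zJ(z)|v\cdot z|$, and hence
\begin{equation}\label{lip}
|\tau(v)-\tau(v')|\le\sum_zJ(z)\,|(v-v')\cdot z|.
\end{equation}

Write $D(u\|s)=u\log\frac us+(1-u)\log\frac{1-u}{1-s}$. For $u\in[0,1]$ and $a\ge0$ set
\begin{equation}
h(u,a)=\begin{cases}D(u\|q(a)),&u<q(a),\\0,&\text{otherwise}.\end{cases}
\end{equation}
Equivalently, $h(u,a)=\int_0^a(1-u/q(b))_+\,db$. Thus $h$ is continuous, convex in $u$, and nondecreasing and $1$-Lipschitz in $a$.

A \emph{profile} is a measurable function $\varrho:\R\to[0,1]$ that equals $1$ near $-\infty$ and $0$ near $+\infty$. For a finite, even, compactly supported measure $\nu$ on $\R$ define
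\begin{equation}\label{sigma}
I_\nu(\varrho)=\int_\R h\bigl(\varrho(t),(\nu*\varrho)(t)\bigr)\,dt,
\qquad\sigma(\nu)=\inf_\varrho I_\nu(\varrho).
\end{equation}
Dilating $\nu$ by a factor multiplies $\sigma(\nu)$ by the same factor. The projection of a kernel along $v$ is the measure
\[
\nu_v=\sum_zJ(z)\,\delta_{v\cdot z}.
\]

\begin{theorem}\label{thm-nn}
Fix $\alpha>1$. Let $\tau_d$ be the surface tension of nearest-neighbor percolation on $\Z^d$ with $J(\pm e_i)=\alpha/2d$. There are numbers $\epsilon_d\to0$ such that
\begin{equation}
(1-\epsilon_d)\,\sigma(\nu_v)\le\tau_d(v)\le\sigma(\nu_v)\qquad\text{for all }v\in\Q^d.
\end{equation}
\end{theorem}

By continuity, this determines $\tau_d$ in all directions. For example, $\tau_d(1,\dots,1)$ converges to the infimum of
$\sum_{t\in\Z}h\bigl(\varrho_t,\frac\alpha2(\varrho_{t-1}+\varrho_{t+1})\bigr)$
over sequences that go from $1$ to $0$.

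To describe the crystal, identify $v\in\R^d$ with the step function on $[0,1]$ equal to $v_i$ on the $i$-th interval of length $1/d$. We will show that $v\mapsto\sigma(\nu_v)$ extends continuously from rational step functions to a norm $\|\cdot\|_\alpha$ on $L^1[0,1]$. Let
\[
\W=\Bigl\{Y\in L^\infty[0,1]:\textstyle\int YV\le\|V\|_\alpha\text{ for all }V\in L^1[0,1]\Bigr\},
\]
and let $S(\alpha)$ be the supremum of the differential entropy of the law of $Y$ over $Y\in\W$.

\begin{corollary}\label{cor-wulff}
In the setting of Theorem~\ref{thm-nn},
\begin{equation}\label{shape}
(1-\epsilon_d)(\W\cap\R^d)\subset d\,W_d\subset\W\cap\R^d,
\end{equation}
and the constant in \eqref{cerf} satisfies $\lim_{d\to\infty}w_d=e^{S(\alpha)}/\varrho_\star$.
\end{corollary}

The same formula governs spread-out percolation in a fixed dimension. Call $j:\R^d\to[0,\infty)$ \emph{admissible} if it is even and bounded, satisfies $\int j>1$, is continuous and positive on some bounded open convex set $U$, and vanishes outside $U$.

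\begin{theorem}\label{thm-kac}
Let $d\ge2$, let $j$ be admissible, and let $\tau_R$ be the surface tension for the kernel $J_R(z)=R^{-d}j(z/R)$, $R\in\mathbb N$. Let $j_v$ be the image of $j(z)\,dz$ under $z\mapsto v\cdot z$. Then, uniformly in unit vectors $v$,
\begin{equation}
\lim_{R\to\infty}\tau_R(v)/R=\sigma(j_v)>0.
\end{equation}
\end{theorem}

In particular, the rescaled Wulff crystals converge, and the limit is a ball if $j$ is radial.

\begin{remarks}
(1) For constant $\varrho\le\varrho_\star$, the integrand $h(\varrho,\alpha\varrho)$ is the free energy of \cite{BCS} without the term called $\Psi$ there. That term is absent because the far side of the cut is free to percolate.

(2) Theorem~\ref{thm-kac} is the percolation counterpart of \cite{ABCP,BBBP,BBP}. For the Ising functional, the optimality of planar profiles follows from rearrangement \cite{AB}. Here it is a consequence of Theorem~\ref{thm-cover} below.

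(3) We obtain no rate for $\epsilon_d$. Also, $\alpha$ is fixed throughout, so the results do not address the critical behavior of $\tau$ in a given dimension.
\end{remarks}

Two ingredients of the proof hold on arbitrary finite graphs. We say that $(\tilde\V,\tilde J)$ is a \emph{$k$-fold cover} of $(\V,J)$ if there is a $k$-to-one surjection $\phi:\tilde\V\to\V$ with
\[
\sum_{w\in\phi^{-1}(y)}\tilde J_{uw}=J_{\phi(u)y}\qquad\text{for all }u\in\tilde\V,\ y\in\V.
\]
This includes ordinary graph covers. It also includes the maps $\Z^d/\Gamma\to\Z^d/\Gamma'$ for subgroups with $[\Gamma':\Gamma]=k$, where a kernel is pushed forward by summing over cosets.

\begin{theorem}\label{thm-cover}
For every $k$-fold cover of a finite weighted graph and all $A,B\subset\V$,
\begin{equation}
\tilde P\bigl(\phi^{-1}A\nc\phi^{-1}B\bigr)\le P(A\nc B)^k.
\end{equation}
\end{theorem}

Equality holds for $k$ disjoint copies of the base. The same bound without the exponent $k$ follows from the coupling of Benjamini and Schramm \cite{BS}; see also \cite{MS}. Ruozzi \cite{Ruozzi} proved the analogous inequality for partition functions of attractive binary spin systems, and we use his version of the four functions theorem.

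For disjoint $A,B\subset\V$, define the mean-field cost of disconnection by
\[
F(A,B)=\min\Bigl\{\sum_{x\in\V}h\bigl(\varrho_x,(J\varrho)_x\bigr):\varrho\in[0,1]^\V,\ \varrho|_A=1,\ \varrho|_B=0\Bigr\}.
\]

\begin{theorem}\label{thm-var}
On every finite weighted graph,
\begin{equation}\label{bog}
-\log P(A\nc B)\le F(A,B).
\end{equation}
If all weights are at most $\delta\le1$ and all row sums of $J$ are at most $\alpha$, then also
\begin{equation}\label{conv}
-\log P(A\nc B)\ge F(A,B)-C_\alpha\,\delta^{1/6}|\V|.
\end{equation}
\end{theorem}

Here is how these results fit together. Inequality \eqref{bog} has no error term, so it bounds $\tau$ from above. For the lower bound we place the interface in a cylinder. By Theorem~\ref{thm-cover}, halving the circumference does not increase the cost per unit area. After each halving we shorten the cylinder, at a summable price. What remains is a one-dimensional system, in which the cut can be localized to a few interaction lengths. There the volume is comparable to the area, and \eqref{conv} is accurate.

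\section{Covers connect better}

The proof of Theorem~\ref{thm-cover} uses two known inequalities. The first is due to van den Berg and Kahn \cite{vdBK}, applied after contracting $B$ to a vertex: for any sets of vertices $S$ and $T$,
\begin{equation}\label{vdbk}
P(S\nc B)\,P(T\nc B)\le P(S\cup T\nc B)\,P(S\cap T\nc B).
\end{equation}

The second is \cite[Theorem 3.8]{Ruozzi}. Let $E$ be a finite set. For subsets $X^1,\dots,X^m$ of $E$, let $Z^i$ consist of the elements that lie in at least $i$ of them. Suppose that $g\ge0$ is log-supermodular, meaning that $g(X)g(Y)\le g(X\cup Y)g(X\cap Y)$ for $m$-tuples of sets, and that $f_1,\dots,f_m\ge0$. Then
\begin{equation}\label{ruo}
g(X^1,\dots,X^m)\le\prod_{i}f_i(Z^i)\ \text{ for all }X
\quad\Longrightarrow\quad
\sum_Xg(X)\le\prod_{i}\sum_{Z\subset E}f_i(Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-cover}]
Delete all edges inside fibers, which can only increase the left side. The block of $\tilde J$ between two fibers has constant row and column sums. By Birkhoff's theorem it is a nonnegative combination of permutation matrices. Splitting an edge into parallel edges of the same total weight does not change the law of connections. So we may assume that the base is a loopless multigraph, and that each of its edges lifts to a perfect matching between two fibers, with the same edge probability.

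Write $f(S)=P(S\nc B)$ and $\tilde f(T)=\tilde P(T\nc\phi^{-1}B)$. For $T\subset\tilde\V$ let $T_i=\{x:|T\cap\phi^{-1}(x)|\ge i\}$. We prove the stronger statement
\begin{equation}\label{levels}
\tilde f(T)\le\prod_{i=1}^kf(T_i)
\end{equation}
by induction on $|\V|$, removing a vertex as in \cite{vdBK}.

The statement is trivial if $T$ is empty or meets $\phi^{-1}B$. Otherwise choose $x$ whose fiber contains the largest number of points of $T$, and call these points $u_1,\dots,u_m$. Primes will refer to the graphs with $x$ and its fiber removed. Let $E$ be the set of edges at $x$. For $X\subset E$, let $N(X)$ be the set of their other endpoints, and let $N_i(X)$ be the set of other endpoints of their lifts at $u_i$. Let $\mu$ be the law of the set of open edges in $E$.

The sets of edges whose lifts at $u_1,\dots,u_m$ are open are independent, each with law $\mu$. Conditioning on them gives $\tilde f(T)\le\sum_Xg(X)$, where
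\[
g(X^1,\dots,X^m)=\tilde f'\bigl(T(X)\bigr)\prod_{i=1}^m\mu(X^i),
\qquad T(X)=T'\cup\bigcup_{i=1}^mN_i(X^i).
\]
We have $T(X\cup Y)=T(X)\cup T(Y)$ and $T(X\cap Y)\subset T(X)\cap T(Y)$. Since $\tilde f'$ is decreasing and $\mu$ is a product measure, \eqref{vdbk} shows that $g$ is log-supermodular.

Lifts of one edge at distinct vertices $u_i$ end at distinct vertices. Therefore $T(X)_i\supset T'_i\cup N(Z^i)$. We also have $\prod_i\mu(X^i)=\prod_i\mu(Z^i)$. The induction hypothesis, with the factors $i>m$ bounded by one, now gives
\[
g(X)\le\prod_{i=1}^m\mu(Z^i)\,f'\bigl(T'_i\cup N(Z^i)\bigr).
\]
By \eqref{ruo},
\[
\tilde f(T)\le\prod_{i=1}^m\sum_{Z\subset E}\mu(Z)f'\bigl(T'_i\cup N(Z)\bigr)=\prod_{i=1}^mf(T_i),
\]
because $T_i=T'_i\cup\{x\}$ for $i\le m$. By the choice of $x$, the sets $T_i$ with $i>m$ are empty, so $f(T_i)=1$ for them. This proves \eqref{levels}. Now take $T=\phi^{-1}A$.
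\end{proof}

\section{Mean field on every graph}

We use Sellke's construction \cite{Sellke}, which plays the role of the directed graph in \cite{BCS}. Give each vertex an independent exponential variable $\xi_x$ of mean one. The set $C_A$ of vertices connected to $A$ has the law of the smallest $S\supset A$ such that
\begin{equation}\label{sellke}
\xi_x>(J1_S)_x\qquad\text{for all }x\notin S.
\end{equation}
Indeed, build this set by processing its vertices one at a time. By lack of memory, processing $y$ adds each vertex $x$ not yet in the set independently with probability $q(J_{xy})$. This is the usual exploration of $C_A$.

The \emph{$N$-fold blow-up} of $(\V,J)$ has vertices $(x,i)$, $1\le i\le N$, and weight $J_{xy}/N$ between $(x,i)$ and $(y,i')$. It is an $N$-fold cover. Let $P_N$ be the probability that the lifts of $A$ and $B$ are disconnected in it.

\begin{proof}[Proof of \eqref{bog}]
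Let $\varrho$ attain $F(A,B)$ and put $a=J\varrho$. Suppose that, for every $x\notin A$, at most $\varrho_xN$ copies of $x$ have $\xi\le a_x$. These copies, together with the lift of $A$, form a set that satisfies \eqref{sellke} and avoids the lift of $B$. Hence
\[
P_N\ge\prod_{x\notin A}P\bigl(\operatorname{Bin}(N,q(a_x))\le\varrho_xN\bigr)=e^{-NF(A,B)+o(N)}.
\]
Theorem~\ref{thm-cover} gives $P(A\nc B)\ge P_N^{1/N}$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{conv}]
As in the mean-field bounds of \cite{CD,BM}, we approximate the possible local fields by a small family. Put $n=|\V|$, $s=\delta^{1/3}$, $\gamma=\delta^{1/6}$ and $\eta=3\sqrt\alpha\,s$.

Given $S\subset\V$, keep each of its vertices with probability $s$ to obtain a set $T$. The vector $b=s^{-1}J1_T$ has mean $J1_S$, and each coordinate has variance at most $\alpha\delta/s=\alpha s^2$. By Markov's inequality, some $T$ satisfies $|T|\le3sn$ and $\|b-J1_S\|_1\le\eta n$. There are at most $e^{C\gamma n}$ sets $T$ of this size.

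Fix such a $b$, and suppose that $S\supset A$ and that $a=J1_S$ satisfies $\|a-b\|_1\le\eta n$. By Sellke's construction,
\[
P(C_A=S)\le\prod_{x\in S\setminus A}q(a_x)\prod_{x\notin S}e^{-a_x}.
\]
Concavity gives $\log q(a_x)\le\log q(b_x+\gamma)+|a_x-b_x|/\gamma$. Also $-a_x\le-(b_x+\gamma)+\gamma+|a_x-b_x|/\gamma$. Thus
\[
P(C_A=S)\le e^{(\gamma+\eta/\gamma)n}\,Q_b(S),
\]
where under $Q_b$ the set contains $A$ and contains each other $x$ independently with probability $q(b_x+\gamma)$.

Let $\mathcal C_b$ be the convex set of those $\varrho\in[0,1]^\V$ with $\varrho|_A=1$, $\varrho|_B=0$ and $\|J\varrho-b\|_1\le\eta n$. If $Q_b(1_S\in\mathcal C_b)>0$, the conditional mean $\varrho$ of $1_S$ given this event lies in $\mathcal C_b$. Relative entropy with respect to a product measure is at least the sum over the marginals, so
\[
-\log Q_b(1_S\in\mathcal C_b)\ge\sum_{x\notin A}D\bigl(\varrho_x\|q(b_x+\gamma)\bigr)
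\ge\sum_xh(\varrho_x,b_x)\ge F(A,B)-\eta n.
\]
Summing over $b$ proves \eqref{conv}.
\end{proof}

\begin{corollary}\label{cor-upper}
For every kernel on $\Z^d$ and every $v$, we have $\tau(v)\le\sigma(\nu_v)$.
\end{corollary}

\begin{proof}
Let $|v|=1$, let $\Omega$ be a ball and let $\varrho$ be a profile. Write $G(t)=h(\varrho(t),(\nu_v*\varrho)(t))$, a bounded function of compact support. Apply \eqref{bog} to $\mathcal D_L$, with trial values $\varrho(v\cdot(x+u))$ at the points $x\in L\Omega$, where $u\in[0,1]^d$. The boundary contributes $O(L^{d-2})$ nonzero terms, so
\[
-\log P(\mathcal D_L)\le\sum_{x\in L\Omega}G\bigl(v\cdot(x+u)\bigr)+O(L^{d-2}).
\]
The average over $u$ of the right side is $\operatorname{area}(L\Omega\cap v^\perp)\int G+O(L^{d-2})$.
\end{proof}

The covering inequality also shows that $\sigma$ obeys \eqref{lip}.

\begin{lemma}\label{lem-lip}
For every kernel and all $v,v'\in\Q^d$,
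\[
\sigma(\nu_v)\le\sigma(\nu_{v'})+\sum_zJ(z)\,|(v'-v)\cdot z|.
\]
\end{lemma}

\begin{proof}
By convexity of $h$ in its first variable, the value of $F$ on the $N$-fold blow-up is $NF(A,B)$. So Theorem~\ref{thm-var} gives $F(A,B)=-\lim N^{-1}\log P_N$. Blow-ups preserve covers, and therefore Theorem~\ref{thm-cover} implies that on a $k$-fold cover
\begin{equation}\label{Fcover}
\tilde F(\phi^{-1}A,\phi^{-1}B)\ge kF(A,B).
\end{equation}

The case $v=0$ is trivial, so by scaling let $v$ be a primitive integer vector. Put $w=v'-v$, take a large integer $\ell$, and let $\Gamma=\{x\in\Z^d:v\cdot x=0,\ w\cdot x\in\ell\Z\}$. The map $x\mapsto v\cdot x$ makes $\Z^d/\Gamma$ a $k$-fold cover of $\Z$ with kernel $\nu_v$, for some finite $k$.

Let $\varrho$ be a profile that is constant on each side of $[-H,H]$. Let $s\in[0,1)$ and $s'\in[0,\ell)$ be independent and uniform. On the cover use the trial values $\varrho(y_x)$, where
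\[
y_x=v\cdot x+s+\bigl((w\cdot x+s')\bmod\ell\bigr).
\]
If $J(z)>0$, then $y_{x+z}=y_x+v'\cdot z$, except with probability $|w\cdot z|/\ell$, in which case the two sides differ by $\ell$. Moreover $\int|\varrho(t+\ell)-\varrho(t)|\,dt\le\ell+2H$. Since $h$ is $1$-Lipschitz in $a$ and each level has $k$ vertices, the expected cost is at most
\[
k\Bigl(I_{\nu_{v'}}(\varrho)+\frac{\ell+2H}{\ell}\sum_zJ(z)|w\cdot z|\Bigr).
\]
On the other hand, trial values on $\Z$ define a step profile of the same cost. So \eqref{Fcover}, applied to a large finite range of levels, shows that the cost on the cover is at least $k\sigma(\nu_v)$. Let $\ell\to\infty$ and optimize over $\varrho$.
\end{proof}

\section{One dimension}

We first record three properties of the variational problem.

\begin{lemma}\label{lem-sigma}
Let $\nu$ be an admissible density on $\R$, and let $\nu_n$ be finite even measures with uniformly bounded supports.
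\begin{enumerate}
\item[(a)] If $\nu_n\to\nu$ weakly, then $\limsup\sigma(\nu_n)\le\sigma(\nu)$.
\item[(b)] If the $\nu_n$ are densities and $\nu_n\to\nu$ in $L^1$, then $\sigma(\nu_n)\to\sigma(\nu)$.
\item[(c)] $\sigma(\nu)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\int\nu$ and $\{\nu>0\}=(-r_0,r_0)$.

(a) By mollification and dominated convergence, continuous profiles suffice to compute $\sigma(\nu)$. For such a profile, $I_{\nu_n}(\varrho)\to I_\nu(\varrho)$.

(b) Fix a small $\eta>0$, and fix $\lambda>1$ with $\lambda q(\alpha+1)<1$. Given a profile $\varrho$, put $a=\nu*\varrho$ and $a_n=\nu_n*\varrho$, so that $|a-a_n|\le\|\nu-\nu_n\|_1$. Let $t_0$ be the first point at which the continuous function $a$ equals $\eta$. Define a new profile by
\[
\hat\varrho=\min(1,\lambda\varrho)\,1_{(-\infty,t_0)}.
\]

On $(-\infty,t_0)$ we have $a\ge\eta$. By strict concavity of $q$, there
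\[
q(\nu*\hat\varrho)\le q(\lambda a)\le\lambda q(a_n)
\]
once $n$ is large, uniformly in $\varrho$. For $u<s\le q(\alpha+1)$, the formula $D(u\|s)=\int_u^s\frac{t-u}{t(1-t)}\,dt$ gives $D(\lambda u\|\lambda s)\le\lambda'D(u\|s)$, where $\lambda'\to1$ as $\lambda\to1$. So this half-line contributes at most $\lambda'I_{\nu_n}(\varrho)$ to $I_\nu(\hat\varrho)$.

Since $a(t_0)=\eta$, the other half-line contributes
\[
\int_{t_0}^\infty\nu*\hat\varrho\le\alpha\lambda\int_{t_0-r_0}^{t_0}\varrho
\le\alpha\lambda\inf_{c>0}\Bigl(\frac\eta c+\bigl|\{s\in(0,r_0):\nu(s)<c\}\bigr|\Bigr),
\]
which tends to zero with $\eta$. Hence $\sigma(\nu)\le\liminf\sigma(\nu_n)$, and (a) gives the reverse bound.

(c) Suppose that $I_\nu(\varrho_n)\to0$. Translate so that $(\nu*\varrho_n)(0)=\eta$, and pass to a weak-$*$ limit $\varrho$. The convolutions converge locally uniformly to $a=\nu*\varrho$. Pinsker's inequality gives $\varrho\ge q(a)$ almost everywhere. So $a\ge\nu*q(a)$ and $a(0)=\eta$, and consequently $a>0$ everywhere.

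Let $\psi(t)=\cos(\epsilon t)1_{\{|\epsilon t|\le\pi/2\}}$. For small $\epsilon$ we have $\nu*\psi\ge\beta\psi$ with $\beta=\int\nu(s)\cos(\epsilon s)\,ds>1$. Let $c\in(0,\eta]$ be the largest number with $a\ge c\psi$. Then
\[
a\ge\nu*q(c\psi)\ge(1-\eta)\beta c\psi,
\]
which contradicts maximality if $\eta$ was chosen with $(1-\eta)\beta>1$.
\end{proof}

Let $j$ be admissible on $\R^k$, with positivity set $U$. We call kernels $J_R$ on $\Z^k$ a \emph{Kac sequence with limit $j$} if $J_R$ vanishes outside $RU$, the functions $R^kJ_R$ are uniformly bounded, and $R^kJ_R(z_R)\to j(z)$ whenever $z_R/R\to z\in U$.

The image of a Kac sequence under a surjective homomorphism $\Z^k\to\Z^l$ is a Kac sequence, and its limit is the image of $j$. Indeed, after a change of lattice basis the map is a coordinate projection. By convexity, $\partial U$ has null slices over the image of $U$, so dominated convergence applies.

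For a kernel on $\Z$, let $Z_1(H)=P(\{t\le0\}\nc\{t>H\})$.

\begin{proposition}\label{prop-1d}
Let $\nu_R$ be a Kac sequence on $\Z$ with limit $\nu$, and let $\epsilon>0$. For all large $R$ and all $H\ge1$,
\[
Z_1(H)\le H\,e^{-R(\sigma(\nu)-\epsilon)}.
\]
\end{proposition}

\begin{proof}
Let $\alpha$ and $r_0$ be as above, and put $r=\lceil r_0R\rceil$. For large $R$, the kernel has range at most $r$ and total weight at most $\alpha+1$. It satisfies $\nu_R\le C/R$, and $\nu_R(t)\ge c/R$ for $|t|\le r/2$.

By Lemma~\ref{lem-sigma}(b), choose $\delta>0$ with $\sigma((1-\delta)\nu)>\sigma(\nu)-\epsilon/4$. Write the configuration as the union of independent configurations $\omega'$ and $\omega''$, with kernels $(1-\delta)\nu_R$ and $\delta\nu_R$. For a small constant $\gamma>0$, put
\[
n=\lceil\gamma R\rceil,\qquad m=\lceil\gamma^{-3}\rceil,\qquad\ell=mr.
\]
Consider the windows $\Lambda_i=(i\ell,(i+2)\ell]$ for $-2\le i\le\lceil H/\ell\rceil$. A \emph{crossing} of a window is a path inside it from its first $r$ sites to its last $r$ sites. Call a window \emph{good} if it has $n$ vertex-disjoint crossings in $\omega'$.

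\smallskip\noindent\emph{The cost of a bad window.}
Let $Z'$ be the value of $Z_1(2\ell)$ for $\omega'$. We apply \eqref{conv} on $(-r,2\ell+r]$, where the error is $O(R^{5/6})$. Trial values $\varrho_x$ define the profile $t\mapsto\varrho_{\lfloor Rt\rfloor}$. Since $R\nu_R(\lfloor R\,\cdot\rfloor)\to\nu$ in $L^1$, the discrete and continuous convolutions differ by $o(1)$, uniformly in the trial values. As $\ell/R$ is bounded, we obtain for large $R$
\[
Z'\le e^{-R(\sigma(\nu)-\epsilon/4)}.
\]

By Menger's theorem, a bad window contains a set $X$ of fewer than $n$ vertices that meets every open crossing. For fixed $X$, this event is independent of the edges at $X$. Closing those edges has probability at least $e^{-(\alpha+1)n}$, and it disconnects the two sides of the window. Hence, if $\gamma$ is small,
\begin{equation}\label{bad}
P(\Lambda_i\text{ is bad})\le(2e\ell/n)^ne^{(\alpha+1)n}Z'\le e^{-R(\sigma(\nu)-\epsilon/2)}.
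\end{equation}

\smallskip\noindent\emph{Gluing good windows.}
Condition on $\omega'$, suppose that all windows are good, and fix a family $\mathcal F_i$ of $n$ disjoint crossings in each. A crossing visits every interval of $r$ sites in its window. So two disjoint crossings of the same window, or of consecutive windows, contain at least $m-2$ pairs of vertices at distance at most $r/2$.

Take a subfamily of $\mathcal F_i$ and a subfamily of $\mathcal F_i$ or of $\mathcal F_{i+1}$, each of size at least $n/4$, with no vertex in common. The total $\omega''$-weight between them is at least $(n/4)^2(m-2)\delta c/R\ge c'\delta R/\gamma$. For each $i$ there are at most $2\cdot4^n$ such pairs. If $\gamma$ is small, all of them are joined in $\omega''$, except with probability at most $e^{-R\sigma(\nu)}$.

Suppose that they are all joined, for every $i$. Then some open cluster contains at least $n/4$ paths of $\mathcal F_i$. Otherwise a union of clusters would contain between $n/4$ and $n/2$ of the paths, and would not be joined to the rest. These large clusters coincide for consecutive $i$, so $\{t\le0\}$ is connected to $\{t>H\}$. There are at most $4H$ windows, and a union bound with \eqref{bad} completes the proof.
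\end{proof}

\section{No tall interfaces}

In this section $J_R$ is a Kac sequence on $\Z^2$ with limit $j$. We write $\alpha=\int j$, and $\nu$ for the first marginal of $j$. Let $r=O(R)$ be an integer that bounds the range. On the cylinder $\Z\times(\Z/M\Z)$, with the quotient weights, set
\[
Z_M(H)=P\bigl(\{x_1\le0\}\nc\{x_1>H\}\bigr).
\]
This is nondecreasing in $H$. Only finitely many levels are involved, so Theorem~\ref{thm-cover} gives
\begin{equation}\label{fold}
Z_{kM}(H)\le Z_M(H)^k.
\end{equation}

We need one crude estimate, which comes from the usual block argument; compare \cite{Penrose}.

\begin{lemma}\label{lem-two}
There are integers $K,\kappa\ge1$ with the following property. For large $R$ we have $KR\ge r$, and for every multiple $M$ of $KR$, any two points of $(0,M]^2$ are connected inside this square with probability at least $M^{-\kappa}$.
\end{lemma}

\begin{proof}
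On a square of side $K$, the operator with kernel $j(x-y)$ is irreducible. Its norm is at least $K^{-2}\iint j(x-y)\,dx\,dy$, which exceeds $1$ for large $K$. By \cite[Theorems 3.1 and 3.6]{BJR}, an inhomogeneous random graph whose limiting kernel is irreducible and has norm greater than $1$ has a unique component of linear size with high probability. So there is $c>0$ such that, with probability tending to one, each of two adjacent blocks of side $KR$ contains a cluster of at least $cR^2$ vertices, and their union contains only one such cluster.

These events define a $1$-dependent bond percolation on the blocks, with density tending to one. By the Peierls argument, any two blocks of $(0,M]^2$ are linked within this square with probability at least $1/2$. By pigeonhole, the two blocks then contain fixed vertices that are connected with probability at least $\frac12(KR)^{-4}$. Any two vertices of one block are joined by a path of bounded length whose edges have probability at least $c'R^{-2}$. Harris' inequality gives a lower bound $R^{-\kappa}\ge M^{-\kappa}$.
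\end{proof}

Put $M_0=KR$ and $H_M=2M^{\kappa+4}$.

\begin{lemma}\label{lem-short}
There is $C\ge1$, depending only on $\kappa$, such that for large $R$ and every multiple $M$ of $M_0$,
\[
Z_M(H_{2M})\le C\,Z_M(H_M).
\]
\end{lemma}

\begin{proof}
Let $n=M^{\kappa+3}$ and $H=nM=H_M/2$. A crossing of a section of the cylinder is a path inside it from its first $r$ levels to its last $r$ levels. Let $\mathcal T$ be the event that the section $0<x_1\le H$ has two open crossings that are not connected within it. We bound $P(\mathcal T)$ by the slab-by-slab argument of \cite[Section 7.4]{Grimmett}.

Fix two starting points and ignore all vertices with $x_1\le0$. Let $E_i$ be the event that their clusters in $0<x_1\le iM$ are distinct, and that each has an open edge to $x_1>iM$. These events decrease in $i$, and $E_i$ depends only on edges that meet $0<x_1\le iM$. On $E_i$, the outer endpoints of the two edges can be connected inside $iM<x_1\le(i+1)M$ using fresh edges. By Lemma~\ref{lem-two}, $P(E_{i+1})\le(1-M^{-\kappa})P(E_i)$. Therefore
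\[
P(\mathcal T)\le(rM)^2(1-M^{-\kappa})^{n-2}\le e^{-(\alpha+1)rM}\le Z_M(H_M).
\]
The middle inequality holds for large $R$ because $r\le M$. The last one follows by closing all edges across one level.

Now consider the sections $iH<x_1\le(i+2)H$ for $-2\le i\le H_{2M}/H$. If each of them is crossed, and the analogue of $\mathcal T$ fails in each overlap, then $\{x_1\le0\}$ is connected to $\{x_1>H_{2M}\}$. Each section fails to be crossed with probability at most $Z_M(H_M)$. Since $H_{2M}/H=2^{\kappa+5}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-lower}
Let $\epsilon>0$. The following holds for all large $R$. Suppose that $J$ is a kernel on $\Z^d$, for any $d\ge2$, and that $\phi:\Z^d\to\Z^2$ is a surjective homomorphism under which the image of $J$ is at least $J_R$. If $x\mapsto v\cdot x$ is the first coordinate of $\phi$, then the surface tension of $J$ satisfies
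\[
\tau(v)\ge R\,(\sigma(\nu)-\epsilon).
\]
\end{proposition}

\begin{proof}
By \eqref{fold} and Lemma~\ref{lem-short},
\[
C^2Z_{2M}(H_{2M})\le\bigl(C^2Z_M(H_M)\bigr)^2.
\]
Iterate this, and then use \eqref{fold} once more. For $M=2^iM_0$ we get
\[
Z_M(M)^{1/M}\le Z_M(H_M)^{1/M}\le\bigl(C^2Z_{M_0}(H_{M_0})\bigr)^{1/M_0}\le C^{2/M_0}Z_1(H_{M_0}).
\]
The height $H_{M_0}$ is polynomial in $R$. So by Proposition~\ref{prop-1d} the right side is at most $e^{-R(\sigma(\nu)-\epsilon)}$ for large $R$.

Change the basis of $\Z^d$ so that $\phi$ is the projection on the first two coordinates. This turns $v$ into $e_1$ and preserves $\tau(v)$, which is the cost per fundamental cell of $\Z^d\cap v^\perp$. Let $Z^{(d)}_M$ be the analogue of $Z_M(M)$ for $J$ on $\Z\times(\Z/M\Z)^{d-1}$. By Theorem~\ref{thm-cover} and monotonicity in the weights,
\begin{equation}\label{Zd}
Z^{(d)}_M\le Z_M(M)^{M^{d-2}}\le e^{-M^{d-1}R(\sigma(\nu)-\epsilon)}.
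\end{equation}

Take $\Omega=(-1,1)^d$ and $L=M/2-O(1)$, so that the edges meeting $L\Omega$ embed in this cylinder. Suppose that $\mathcal D_L$ occurs, and that the remaining $O(M^{d-2})$ edges from $x_1\le0$ to $x_1>0$ are closed. Then $\{x_1\le-L\}$ is disconnected from $\{x_1\ge L\}$. Hence $Z^{(d)}_M\ge P(\mathcal D_L)e^{-O(M^{d-2})}$. Compare this with \eqref{Zd} and let $M\to\infty$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm-kac}]
Corollary~\ref{cor-upper} and Lemma~\ref{lem-sigma}(a) give $\limsup\tau_R(v)/R\le\sigma(j_v)$.

A primitive integer vector $v$ is the first coordinate of some surjective homomorphism $\Z^d\to\Z^2$. The image of $J_R$ is a Kac sequence whose limit has first marginal $j_v$. So Proposition~\ref{prop-lower} gives $\liminf\tau_R(v)/R\ge\sigma(j_v)$. This proves convergence in rational directions.

The functions $\tau_R/R$ are uniformly Lipschitz by \eqref{lip}. The map $v\mapsto j_v$ is continuous in $L^1$ on the unit sphere, so $\sigma(j_v)$ is continuous and positive by Lemma~\ref{lem-sigma}(b,c). Uniform convergence follows.
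\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nn}]
The upper bound is Corollary~\ref{cor-upper}. We view vectors as step functions on $[0,1]$, and write $\|\cdot\|_1$ for the $L^1$ norm. For a bounded function $V$, let $\nu_V$ be $\alpha$ times the law of $\pm V$ with a fair random sign. This agrees with $\nu_v$ for step functions.

By Lemma~\ref{lem-lip}, the map $v\mapsto\sigma(\nu_v)$ is $\alpha$-Lipschitz in $L^1$ on rational step functions. Let $\|\cdot\|_\alpha$ be its continuous extension. Then $\tau_d\le\|\cdot\|_\alpha$ on $\R^d$. Both $\tau_d$ and $\|\cdot\|_\alpha$ are $\alpha$-Lipschitz and depend only on the law of the absolute value of their argument.

\smallskip\noindent\emph{Step 1: if $v^d\in\R^d$ and $v^d\to V$ in $L^1$, then $\tau_d(v^d)\to\|V\|_\alpha$.}
Only the lower bound needs proof. The functions $V$ for which $\nu_V$ is an admissible density are dense in $L^1$, so we may assume that $V$ is one of them. Then $\|V\|_\alpha\le\sigma(\nu_V)$ by Lemma~\ref{lem-sigma}(a).

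For small $\delta>0$, consider the admissible function
\[
j(x_1,x_2)=\tfrac12(1-\delta)\,\nu_V(x_1)\,1_{\{|x_2|<1\}}
\]
and the kernel $J_R(z)=R^{-2}j(z/R)$, with $R$ large and fixed. From each pair $\pm z\ne0$ in $\Z^2$ choose one element $z$, and send $\lceil2dJ_R(z)/\alpha\rceil$ of the basis vectors of $\Z^d$ to it. Send the remaining basis vectors to $0$. This is possible for large $d$ because $\sum J_R<\alpha$. We obtain a surjective homomorphism $\Z^d\to\Z^2$ under which the image of the nearest-neighbor kernel is at least $J_R$.

Let $u\in\Z^d$ be its first coordinate. By Proposition~\ref{prop-lower},
\[
\tau_d(u/R)\ge\sigma\bigl((1-\delta)\nu_V\bigr)-\delta.
\]
If $R$ and then $d$ are large, the decreasing rearrangements of $|u|/R$ and $|v^d|$ differ by $O(\delta)$ in $L^1$. Letting $\delta\to0$ and using Lemma~\ref{lem-sigma}(b), we find $\liminf\tau_d(v^d)\ge\sigma(\nu_V)$. This proves Step 1, and it also shows that $\|V\|_\alpha=\sigma(\nu_V)>0$ for these $V$.

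As a limit of convex functions, $\|\cdot\|_\alpha$ is convex. Together with its symmetries, this gives
\[
\|1\|_\alpha\|V\|_1\le\|V\|_\alpha\le\|1\|_\alpha\|V\|_\infty.
\]
The second inequality shows that $\|1\|_\alpha>0$. So $\|\cdot\|_\alpha$ is a norm equivalent to that of $L^1$.

\smallskip\noindent\emph{Step 2: uniformity.}
It suffices to show that $\|v^d\|_\alpha-\tau_d(v^d)\to0$ for every sequence of nonnegative, nonincreasing $v^d\in\R^d$ with $\|v^d\|_1=1$. By Helly's theorem we may pass to a subsequence along which $v^d\to V$ almost everywhere. Since $v^d(s)\le1/s$, the missing mass $m=1-\|V\|_1$ concentrates at $0$. More precisely, there are multiples $s_d\to0$ of $1/d$ such that
\[
\int_{s_d}^1|v^d-V|\to0\qquad\text{and}\qquad\int_0^{s_d}v^d\to m.
\]
Put $V_k=V+mk1_{[0,1/k]}$.

Move the total mass of the first $ds_d$ coordinates of $v^d$ to the first coordinate. The resulting vector is within $o(1)$ of $V_d$ in $L^1$, and $v^d$ is a convex combination of its permutations. Hence $\|v^d\|_\alpha\le\|V_d\|_\alpha+o(1)$.

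Next, fix $k$ and average $v^d$ over its first $\lfloor d/k\rfloor$ coordinates. This does not increase $\tau_d$. The averaged vectors converge in $L^1$ to a function within $2\int_0^{1/k}V$ of $V_k$. Step 1 therefore gives
\[
\liminf_d\tau_d(v^d)\ge\limsup_k\|V_k\|_\alpha\ge\limsup_d\|v^d\|_\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-wulff}]
Averaging a function over the intervals of length $1/d$ does not increase its norm. So $y\in\R^d$ lies in $\W$ if and only if $\int yv\le\|v\|_\alpha$ for all $v\in\R^d$. It lies in $dW_d$ if and only if $\int yv\le\tau_d(v)$ for all $v\in\R^d$. Thus \eqref{shape} follows from Theorem~\ref{thm-nn}.

Since $\theta\to\varrho_\star$ by \cite{Kesten}, it remains to prove that
\[
d^{-1}\log|\W\cap\R^d|\to S(\alpha).
\]
Membership in $\W$ depends only on the law of $Y$, and these laws form a closed set of probability measures on $[-\alpha,\alpha]$. Sanov's theorem for the uniform law on this interval gives the upper bound.

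For the lower bound, write $Y^*$ for the decreasing rearrangement of $|Y|$. By the Hardy--Littlewood inequality, if $Y\in\W$ and $\int_0^sX^*\le\int_0^sY^*$ for all $s$, then $X\in\W$. Take $Y\in\W$ of finite entropy $S$, and let $y\in\R^d$ have independent coordinates with the law of $Y$. For fixed $\epsilon>0$, the function $X=(1-\epsilon)y$ satisfies these inequalities with probability tending to one. For small $s$ this holds because $|y_i|\le\|Y\|_\infty$, and for the other $s$ it follows from the Glivenko--Cantelli theorem.

By the asymptotic equipartition property, a set that contains $y$ with probability tending to one has volume at least $e^{d(S-o(1))}$. Hence $|\W\cap\R^d|\ge(1-\epsilon)^de^{d(S-o(1))}$, and it remains to let $\epsilon\to0$ and optimize over $Y$.
\end{proof}

\end{document}
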